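\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ar}{\mathcal{M}^{\to}}
\newcommand{\PP}{\mathcal{P}(\mathbb{Z}/4)}
\newcommand{\To}[1]{\stackrel{#1}{\longrightarrow}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[An elementary proof for Muro's category]{An elementary proof that Muro's triangulated category has no model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Triangulated category, stable model category, category of arrows, mapping cone}

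\begin{abstract}
We show that the triangulated category of finitely generated projective $\Z/4$-modules does not embed in the homotopy category of a stable model category. The proof uses one commutative square and one mapping cone, and needs no input from cohomology of categories or from the homotopy theory of spectra.
\end{abstract}

\maketitle

\section{Introduction}

Most triangulated categories come with a model. Those exact equivalent to the stable category of a Frobenius category are called \emph{algebraic}. Those exact equivalent to a full triangulated subcategory of the homotopy category $\Ho\M$ of a stable model category $\M$ are called \emph{topological}. Muro \cite{Mur07} found the first example of neither kind. Its underlying category is $\PP$, the category of finitely generated projective (equivalently, free) $\Z/4$-modules.

\begin{thm}[Muro]\label{exists}
There is exactly one triangulation of $\PP$ whose translation functor is the identity.
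\end{thm}

In this triangulation
\begin{equation}\label{two}
\Z/4\To{2}\Z/4\To{2}\Z/4\To{2}\Z/4
\end{equation}
is exact. The cone of $2\cdot 1_X$ in an algebraic triangulated category is killed by $2$, see \cite{Sch10}, so $\PP$ is not algebraic. The main theorem of \cite{Mur07} says that it is not topological either. Our purpose is to give a simpler proof of that theorem. We state it in the stronger form due to Muro, Schwede and Strickland \cite{MSS07}.

\begin{thm}\label{main}
Let $\PP$ be triangulated with identity translation functor, and let $\M$ be a stable model category. Then every exact functor $\PP\to\Ho\M$ is zero. In particular, $\PP$ is not exact equivalent to a full triangulated subcategory of $\Ho\M$.
\end{thm}

The idea is the following. Represent $2\cdot 1_X$ by a cofibration $f$ in $\M$, with cofiber $i\colon X\to C$. In the homotopy category of arrows, $f$ has two endomorphisms which act as $2$ on its source and on its target. One is twice the identity, and it acts as $2$ on $C$. The other is given by $f$ itself, and it acts as $0$ on $C$. Their difference vanishes on the source, so it factors through the mapping cone. This yields $u\colon C\to X$ with
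\[
ui=0,\qquad iu=2\cdot 1_C .
\]
If $C=X$ and $i=2$, as in \eqref{two}, then $ui=iu$, and so $2\cdot 1_X=0$.

The complete proof occupies the short Sections \ref{arrows} and \ref{cones}. All it takes from Section \ref{category} is the exactness of \eqref{two}. The rest of Section \ref{category} proves Theorem \ref{exists}, for completeness only, by a slightly shortened version of the argument in \cite{MSS07}.

Muro's proof of the main theorem goes through the universal Toda bracket, a universal coefficient spectral sequence for Mac Lane cohomology, and the topological Hochschild homology of $\Z/4$. The simplest earlier proof that we know is the one in \cite{MSS07}. It uses the universal property of the model category of spectra \cite[Theorem 5.1]{SS02} to construct an exact functor from the stable homotopy category to $\Ho\M$ taking the sphere to $X$. It then transports along this functor the Hopf map $\eta$ and the relation $2=i\eta q$ on the mod $2$ Moore spectrum. The strategy of refuting \eqref{two} by factoring $2\cdot1_C$ is taken from \cite{MSS07}, and their relation implies our two equations, with $u=\eta q$. Our contribution is to obtain $u$ directly in $\M$, so that spectra, their universal property and the Hopf map all drop out of the proof.

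The homotopy category of arrows is a classical tool, axiomatized by Keller \cite[Section 6]{Kel91}. Lemma \ref{cone} is a form of the homotopy extension property, and is related to Neeman's ``lightning strikes'' \cite{Nee91,AM23}. The work closest in spirit to ours is Pirashvili's \cite{Pir07}, which studies triangulated categories through square-zero extensions. As we recall it, although we have not been able to recheck this, it also rules out a model for $\PP$, by analysing such an extension of the category of arrows. We therefore claim no priority for the idea of testing this example on arrows.

\section{The triangulated category}\label{category}

Throughout this section the translation functor is the identity.

\begin{prop}\label{forced}
The triangle \eqref{two} is exact in every triangulation of $\PP$.
\end{prop}

\begin{proof}
Complete $2\colon\Z/4\to\Z/4$ to an exact triangle and apply $\Hom(\Z/4,-)$. We get an exact sequence of modules
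\[
\Z/4\To{2}\Z/4\To{i}C\To{q}\Z/4\To{2}\Z/4 .
\]
The images of $i$ and $q$ have order $2$, so $C$ has order $4$. Being free, $C$ can be identified with $\Z/4$. The only endomorphism of $\Z/4$ with image of order $2$ is $2$, hence $i=q=2$.
\end{proof}

A reader interested only in Theorem \ref{main} can now go to Section \ref{arrows}.

A \emph{candidate triangle} in $\PP$ is a $3$-periodic complex $A\To{f}B\To{i}C\To{q}A$. Morphisms, homotopies, contractibility and mapping cones are those of $3$-periodic complexes. We use Neeman's axioms \cite[Definitions 1.1.2 and 1.3.13]{Nee01}, which are equivalent to Verdier's:
\begin{enumerate}
\item Exact triangles are closed under isomorphism and under rotation in both directions, and they include $A\To{1}A\to0\to A$.
\item Every morphism is the first morphism of an exact triangle.
\item Given exact triangles $(f,i,q)$ and $(f',i',q')$, every pair $(k_0,k_1)$ with $f'k_0=k_1f$ extends to a morphism $(k_0,k_1,k_2)$ whose mapping cone is exact.
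\end{enumerate}

\begin{proof}[Proof of Theorem \ref{exists}]
Write $X(2)$ for $X\To{2}X\To{2}X\To{2}X$. Declare a candidate triangle exact if it is isomorphic to some $X(2)\oplus K$ with $K$ contractible. Such complexes are acyclic, and (1) is clear. By the Smith normal form, every morphism is isomorphic to a direct sum of copies of $2\cdot1_{\Z/4}$, $1_{\Z/4}$, $\Z/4\to0$ and $0\to\Z/4$. The last three begin contractible triangles, so (2) holds.

For (3), let the triangles be $X(2)\oplus K$ and $Y(2)\oplus K'$. We extend each of the four matrix entries of $(k_0,k_1)$ separately, keeping the notation of (3) for the entry at hand.

Suppose that its source is contractible. Then the third object splits as $\Img i\oplus D$ with $D$ projective. On $\Img i$ define $k_2$ by $k_2i=i'k_1$, which is possible since $\Ker i=\Img f$ and $i'k_1f=0$. On $D$ let $k_2$ be a lift of $k_0q$ along $q'$, which exists since $f'k_0q=0$ and $\Ker f'=\Img q'$. The case of a contractible target follows by the exact duality $\Hom(-,\Z/4)$. In both cases the extension is null-homotopic.

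For the entry $X(2)\to Y(2)$ we have $2k_0=2k_1$, so $k_0\equiv k_1$ mod $2$. Let $m\colon X\to Y$ be obtained from a Smith normal form of $k_0$ by replacing each $2$ with $0$. Write $k_0=m+2x$ and $k_1=m+2y$, and put $k_2=m+2x+2y$. Then $(k_0,k_1,k_2)$ is a morphism, and it is homotopic to $(m,m,m)$ through the homotopy with components $x,0,y$. Homotopic morphisms have isomorphic cones. Hence the cone of the whole morphism is the direct sum of $(\Ker m)(2)$, $(\Coker m)(2)$ and three contractible triangles: the cone of the identity of $(\Img m)(2)$, the rotation of $K$, and $K'$. It is therefore exact.

In any triangulation, contractible triangles and finite sums of exact triangles are exact \cite[1.3.8 and 1.2.1]{Nee01}. By Proposition \ref{forced}, any triangulation thus contains ours. The two agree, because an exact triangle is determined up to isomorphism by its first morphism.
\end{proof}

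\section{The homotopy category of arrows}\label{arrows}

Let $\M$ be a stable model category. If $f\colon A\to B$ is a cofibration between cofibrant objects, with cokernel $p\colon B\to B/A$, then $f$ and $p$ begin an exact triangle in $\Ho\M$. By definition, every exact triangle is isomorphic to one of these \cite[6.2.6 and Section 7.1]{Hov99}.

Let $\Ar$ be the category whose objects are the morphisms $f\colon A\to B$ of $\M$, and whose morphisms $f\to f'$ are the commutative squares $(a,b)$, $f'a=bf$. It is a model category with componentwise weak equivalences and fibrations, and its cofibrant objects are the cofibrations between cofibrant objects \cite[Theorem 5.1.3]{Hov99}. The source, target and cokernel functors
\[
s(f)=A,\qquad t(f)=B,\qquad c(f)=B/A
\]
are left Quillen. Indeed, their right adjoints send $Y$ to $Y\to0$, to $1_Y$ and to $0\to Y$, respectively, and these preserve fibrations and weak equivalences. We also write $s,t,c\colon\Ho\Ar\to\Ho\M$ for the derived functors. On cofibrant objects they are given by the same formulas.

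\begin{lem}\label{additive}
The category $\Ho\Ar$ and the functors $s$, $t$, $c$ are additive.
\end{lem}

\begin{proof}
The category $\Ho\Ar$ has a zero object and finite products and coproducts. Such a category is additive precisely when the canonical morphisms $F\sqcup G\to F\times G$ and the shear morphisms $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\colon F\oplus F\to F\oplus F$ are invertible. The functors $s$ and $t$ preserve finite products and coproducts, as these are formed componentwise on fibrant and on cofibrant objects, respectively. Together they detect isomorphisms, as weak equivalences are componentwise. So both conditions are inherited from $\Ho\M$. Finally, $s$, $t$ and $c$ are left adjoints between additive categories, hence additive.
\end{proof}

\begin{lem}\label{cone}
Let $f\colon A\to B$ be cofibrant and fibrant in $\Ar$, with cokernel $p\colon B\to C$. Let $e$ be an endomorphism of $f$ in $\Ho\Ar$ with $s(e)=0$. Then there is $u\colon C\to B$ in $\Ho\M$ such that
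\[
up=t(e),\qquad pu=c(e).
\]
\end{lem}

\begin{proof}
Represent $e$ by a square $(a,b)$, and let $\bar b\colon C\to C$ be the induced morphism. Since $a$ is null-homotopic, it extends to $h\colon K\to A$, where $K$ is a cylinder of $A$ with one end collapsed. Here $A\to K$ is a cofibration and $K\cong0$ in $\Ho\M$. On the mapping cone $P=K\cup_AB$ define
\[
v=(fh,b)\colon P\to B,\qquad w=(0,p)\colon P\to C .
\]
If $j\colon B\to P$ is the inclusion, then in $\M$ we have
\[
vj=b,\qquad wj=p,\qquad pv=(0,pb)=\bar bw .
\]
The morphism $w$ is the cokernel of the cofibration $K\to P$, so it is invertible in $\Ho\M$. Put $u=vw^{-1}$. Then $up=vj=b$ and $pu=\bar b$.
\end{proof}

\section{Cones of multiples of the identity}\label{cones}

\begin{prop}\label{key}
Let $n$ be an integer and let $X\To{n}X\To{i}C\to\Sigma X$ be an exact triangle in $\Ho\M$. Then there is $u\colon C\to X$ with $ui=0$ and $iu=n\cdot1_C$.
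\end{prop}

\begin{proof}
Represent the triangle by a cofibration $f\colon A\to B$ between cofibrant objects and its cokernel $p$. After a fibrant replacement in $\Ar$ we may assume that $A$ and $B$ are fibrant too. In $\Ho\M$ we identify $A$ and $B$ with $X$, and $B/A$ with $C$, so that $f$ represents $n\cdot1_X$ and $p$ represents $i$.

Choose $r\colon B\to A$ in $\M$ representing $1_X$. Since $f(rf)=(fr)f$, the pair $g=(rf,fr)$ is an endomorphism of $f$ in $\Ar$. It satisfies
\[
s(g)=t(g)=n\cdot1_X,\qquad c(g)=0,
\]
the last equation because $pfr=0$. By Lemma \ref{additive} we can form $e=n\cdot1_f-g$ in $\Ho\Ar$, and
\[
s(e)=t(e)=0,\qquad c(e)=n\cdot1_C .
\]
Now apply Lemma \ref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi\colon\PP\to\Ho\M$ be exact, and put $X=\psi(\Z/4)$. By Proposition \ref{forced} there is an exact triangle
\[
X\To{2}X\To{2}X\longrightarrow\Sigma X .
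\]
Proposition \ref{key}, with $n=2$ and $i=2\cdot 1_X$, gives $u\colon X\to X$ such that
\[
2\cdot1_X=iu=2u=ui=0 .
\]
This already shows that $\psi$ is not faithful. Moreover, the first two morphisms of the triangle vanish, so $1_X$ factors through $0$ and $X=0$. Every object of $\PP$ is a finite sum of copies of $\Z/4$, hence $\psi$ is zero.
\end{proof}

\begin{rem}
The same computation recovers the other half of \cite[Theorem 2]{MSS07} for $\Z/4$: every exact functor $\varphi$ from a topological triangulated category to $\PP$ is zero. Given an object $X$, apply $\varphi$ to the triangle and to the morphism $u$ of Proposition \ref{key}, with $n=2$. The image triangle is isomorphic to $Y(2)$, where $Y=\varphi(X)$. The two equations then give $2\cdot1_Y=0$, so the free $\Z/4$-module $Y$ is zero.
\end{rem}

\begin{thebibliography}{MSS07}

\bibitem[AM23]{AM23}
H. Alzubaidi and A. Maciocia, \emph{Fully triangulated categories}, arXiv:2312.06843.

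\bibitem[Hov99]{Hov99}
M. Hovey, \emph{Model categories}, Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.

\bibitem[Kel91]{Kel91}
B. Keller, \emph{Derived categories and universal problems}, Comm. Algebra \textbf{19} (1991), 699--747.

\bibitem[Mur07]{Mur07}
F. Muro, \emph{A triangulated category without models}, arXiv:math/0703311.

\bibitem[MSS07]{MSS07}
F. Muro, S. Schwede and N. Strickland, \emph{Triangulated categories without models}, Invent. Math. \textbf{170} (2007), 231--241.

\bibitem[Nee91]{Nee91}
A. Neeman, \emph{Some new axioms for triangulated categories}, J. Algebra \textbf{139} (1991), 221--255.

\bibitem[Nee01]{Nee01}
A. Neeman, \emph{Triangulated categories}, Annals of Mathematics Studies 148, Princeton University Press, 2001.

\bibitem[Pir07]{Pir07}
T. Pirashvili, \emph{Singular extensions and triangulated categories}, arXiv:0709.3169.

\bibitem[Sch10]{Sch10}
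S. Schwede, \emph{Algebraic versus topological triangulated categories}, in: Triangulated categories, Cambridge University Press, 2010; arXiv:0807.2592.

\bibitem[SS02]{SS02}
S. Schwede and B. Shipley, \emph{A uniqueness theorem for stable homotopy theory}, Math. Z. \textbf{239} (2002), 803--828.

\end{thebibliography}

\end{document}
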